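\documentclass[aps,prb,preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Critical Exponents in Two Dimensions and Expansion in Bare Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Massive renormalization group series for the two-dimensional $n$-vector
$\lambda\phi^4$ model, and the pseudo-$\epsilon$ expansions built on them, yield
little more than half of the Fisher exponent $\eta$. For $n=1$ this failure is
traced to a branch point $(1-\tau)^{4/7}$, which corrections to scaling place at
the physical value of the pseudo-$\epsilon$ parameter. The leading correction
becomes harmless if the series are written in the bare coupling and their Borel
transforms are evaluated at infinity by conformal mapping. Six-loop series then give
$\eta=0.251(12)$, $0.226(11)$ and $0.151(7)$ for $n=1$, $0$ and $-1$. The exact
values are $0.25$, $0.208$ and $0.15$, and the pseudo-$\epsilon$ estimates were
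$0.137$, $0.120$ and $0.079$. The eight-loop mass gap series of the Ising case gives
$\nu=1.003(13)$ in place of the earlier $0.96(6)$. The mean deviation of $\gamma$,
$\nu$ and $\eta$ from the exact values for the three models is 0.011, against 0.05--0.06 for
the pseudo-$\epsilon$ expansion and 0.025 for the six-loop $\epsilon$ expansion.
\end{abstract}

\maketitle

\section{Introduction}

The renormalization group (RG) in fixed dimension is very accurate for
three-dimensional systems and much less so for two-dimensional ones \cite{LZ}. Its
worst result is the Fisher exponent. For the Ising model the resummed five-loop
series give $\eta=0.146$ instead of $1/4$ \cite{OS}, and the six-loop term raises
the estimate by at most 8\% \cite{AKK}. The mismatch persisted when the $n=1$ series
was extended to eight loops \cite{SSV,SSS}. It is usually attributed to the
nonanalyticity of RG functions at the fixed point, which was analyzed in
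Ref.~\onlinecite{CCCPV}. Nikitina and Sokolov \cite{NS} derived five-loop
pseudo-$\epsilon$ expansions for general $n$. They obtained $\eta=0.137$ for $n=1$
and found that resummation adds almost nothing to direct summation.

Better numbers have come from other schemes. The six-loop $\epsilon$ expansion gives
$\eta=0.237(27)$ and $\nu=0.952(14)$ for $n=1$ \cite{KP}, and the seventh order has
been analyzed for $n=0,1$ \cite{Sh}. Serone, Spada and Villadoro \cite{SSV} found
$\eta=0.244(28)$ from the correlator in coordinate space and $\nu=0.96(6)$ from the
eight-loop series for the mass gap.

In this paper we show that accurate exponents, $\eta$ included, can be extracted
from the massive RG series themselves. The renormalized coupling is eliminated in
favor of the bare one, and the critical limit is taken in the Borel plane, where it
reduces to a finite sum. The method is tested for $n=1$ (Ising model), $n=0$
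(self-avoiding walks) and $n=-1$, whose exponents are known exactly \cite{N}.

The tools are borrowed. Borel summation with conformal mapping is described in
Ref.~\onlinecite{LZ}. Extrapolation to infinite bare coupling goes back to
Refs.~\onlinecite{SZ,K}, and Jasch and Kleinert \cite{JK} combined the two in three
dimensions. What is new here is the observation that in two dimensions the conformal
variable matches the correction to scaling that spoils $\eta$, together with the
resulting series and estimates. No new diagrams are calculated. All sums have at most
eight terms and were evaluated by hand.

\section{Bare coupling expansions for general $n$}

We consider the Hamiltonian
\begin{equation}
H=\int d^2x\left[\frac12\left(m_0^2\varphi_\alpha^2+(\nabla\varphi_\alpha)^2\right)
+\frac{\lambda}{24}(\varphi_\alpha^2)^2\right],
\end{equation}
renormalized at zero momenta as in Refs.~\onlinecite{OS,NS}. The inverse propagator
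is $Z^{-1}(m^2+p^2+\ldots)$, so the susceptibility is $\chi=Z/m^2$. The dimensionless
bare coupling
\begin{equation}
u=\frac{n+8}{24\pi}\,\frac{\lambda}{m^2}
\end{equation}
is normalized so that the usual renormalized coupling is $g=u+O(u^2)$. Derivatives are
taken at fixed $\lambda$. Thus $m\,d/dm=-2u\,d/du$, and the critical point is
$u=\infty$.

The known RG functions are
\begin{eqnarray}
-\frac{\beta(g)}{2}&=&u\frac{dg}{du}=g-g^2+b_2g^3-b_3g^4+b_4g^5-b_5g^6,
\label{beta}\\
\eta(g)&=&m\frac{d\ln Z}{dm}=\eta_2g^2\left(1+e_1g+e_2g^2+e_3g^3+e_4g^4\right),
\label{etag}\\
\gamma^{-1}(g)&=&1-\frac{n+2}{n+8}\,g+r_2g^2-r_3g^3+r_4g^4-r_5g^5,
\label{gammag}
\end{eqnarray}
where $\eta_2=0.91708597(n+2)/(n+8)^2$ and $e_1=-0.0595462$. The other coefficients are
available for any $n$ \cite{OS,COPS,AKK}. Their values for the three models are
listed in Table~\ref{input}.

Solving Eq.~(\ref{beta}) order by order gives $g=u-u^2+g_3u^3+g_4u^4+g_5u^5$, with
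\begin{equation}
g_3=1+\frac{b_2}{2},\qquad g_4=-1-\frac{4b_2+b_3}{3},\qquad
g_5=1+\frac{29b_2}{12}+\frac{3b_2^2}{8}+\frac{7b_3}{6}+\frac{b_4}{4}.
\label{gu}
\end{equation}
Substitution into Eq.~(\ref{etag}) yields the six-loop series
\begin{eqnarray}
\eta(u)&=&\eta_2u^2\left(1+E_1u+E_2u^2+E_3u^3+E_4u^4\right),\label{etau}\\
E_1&=&e_1-2,\qquad E_2=2g_3+1-3e_1+e_2,\nonumber\\
E_3&=&2g_4-2g_3+3e_1(g_3+1)-4e_2+e_3,\nonumber\\
E_4&=&2g_5-2g_4+g_3^2+e_1(3g_4-6g_3-1)+e_2(4g_3+6)-5e_3+e_4.\nonumber
\end{eqnarray}

We define the effective exponent $\nu(u)$ through the correlation length alone:
\begin{equation}
\frac{1}{\nu(u)}=m\frac{d}{dm}\ln\left(m\frac{dm_0^2}{dm}\right).
\label{nudef}
\end{equation}
It tends to $1/\nu$ because $m_0^2-m_{0c}^2\propto m^{1/\nu}$. To express it through
the RG functions, put $Z_2=dm_0^2/d\chi^{-1}$. The function (\ref{gammag}) is
$\gamma^{-1}=1+d\ln Z_2/d\ln\chi^{-1}$. Since $d\ln\chi^{-1}/d\ln m=2-\eta$, we have
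$m\,dm_0^2/dm=(2-\eta)Z_2\chi^{-1}$. The logarithmic derivative of this product gives
\begin{equation}
\frac{1}{\nu(u)}=\bigl(2-\eta(u)\bigr)\,\gamma^{-1}\bigl(g(u)\bigr)
+\frac{2u\,\eta'(u)}{2-\eta(u)}.
\label{nuu}
\end{equation}
This fixes $\nu(u)$ to five loops for any $n$. The last term vanishes at criticality
and is absent from the conventional function $\nu^{-1}(g)$. The exponent $\gamma$ will
be found from $\gamma=\nu(2-\eta)$.

It remains to take the limit $u\to\infty$. Let $f(u)=\sum_{k\ge1}f_ku^k$ stand for
$\eta(u)$ or $2\nu(u)-1$. Its Borel--Leroy representation is
\begin{equation}
f(u)=\int_0^\infty\frac{s^be^{-s}}{\Gamma(b+1)}\,B(us)\,ds,\qquad
B(z)=\sum_k\frac{f_kz^k}{(b+1)(b+2)\cdots(b+k)}.
\label{borel}
\end{equation}
The weight in the integral is normalized to unity. Hence, if $B$ is bounded on the
positive axis and has a limit there, $f(\infty)=B(\infty)$.

The singularity of $B$ nearest to the origin is at $z=-1/a$, where
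$a=2.14793/(n+8)$ \cite{BP,LZ}. As usual, we assume that $B$ is analytic in the plane
cut from $-\infty$ to $-1/a$, and map this plane onto the unit disk:
\begin{equation}
z=\frac{4}{a}\,\frac{w}{(1-w)^2}.
\label{map}
\end{equation}
We expand $B$ up to $w^N$ and put $w=1$, which corresponds to $z=\infty$. The sum of
the Taylor coefficients of $w^k(1-w)^{-2k}$ up to order $N$ equals the coefficient of
$w^{N-k}$ in $(1-w)^{-2k-1}$, which is $\binom{N+k}{2k}$. The $N$-loop estimate of
$f(\infty)$ is therefore
\begin{equation}
S_N(b)=\sum_{k=1}^{N}\binom{N+k}{2k}\frac{(4/a)^kf_k}{(b+1)(b+2)\cdots(b+k)}.
\label{sum}
\end{equation}
Neither the fixed point $g^*$ nor any critical exponent enters this formula.

\section{Numerical estimates for $n=1$, $n=0$ and $n=-1$}

For the three solvable models Eqs.~(\ref{etau}) and (\ref{nuu}) become:

\begin{center}\textbf{$n=1$}\end{center}
\begin{eqnarray}
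\eta&=&0.0339661u^2(1-2.059546u+4.230237u^2-9.413825u^3+22.82117u^4),\label{e1}\\
2\nu-1&=&u/3-0.3642286u^2+0.6096351u^3-1.274849u^4+3.08556u^5.\label{n1}
\end{eqnarray}

\begin{center}\textbf{$n=0$}\end{center}
\begin{eqnarray}
\eta&=&0.0286589u^2(1-2.059546u+4.277393u^2-9.707875u^3+24.18322u^4),\label{e0}\\
2\nu-1&=&u/4-0.3073179u^2+0.5382765u^3-1.159766u^4+2.88868u^5.\label{n0}
\end{eqnarray}

\begin{center}\textbf{$n=-1$}\end{center}
\begin{eqnarray}
\eta&=&0.0187160u^2(1-2.059546u+4.306371u^2-9.924660u^3+25.34196u^4),\label{em}\\
2\nu-1&=&u/7-0.2006974u^2+0.3715925u^3-0.826052u^4+2.11316u^5.\label{nm}
\end{eqnarray}

The true limit does not depend on $b$, so we fix this parameter by minimal
sensitivity \cite{St}. We look for stationary points of the highest sum $S_N(b)$ in
the range $5\le b\le45$. We keep those at which the last increment $|S_N-S_{N-1}|$ is
below 10\% of $S_N$, and average over them if there are several. The uncertainty in
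brackets is the largest last increment of the exponent, or half the spread of the
retained values if that is larger. It measures stability and is not an error bound.

We begin with $\eta$. As an example, take $n=1$, $4/a=16.7603$ and $b=9$. Then
\begin{eqnarray*}
S_6&=&70(0.0867397)-84(0.2495112)+45(0.6607267)\\
&&-\,11(1.760262)+4.768040=0.2507.
\end{eqnarray*}
Other values are given in Table~\ref{teta}. Each model has one admissible stationary
point. It lies at $b\approx8.6$, $7.1$ and $5.4$ for $n=1$, $0$ and $-1$, and gives
\begin{equation}
\eta=0.251(12),\qquad 0.226(11),\qquad 0.151(7).
\label{etares}
\end{equation}
The improvement does not depend on a fine choice of $b$. Every six-loop entry of
Table~\ref{teta} with $7\le b\le13$ lies within 0.02 of the exact value, whereas the
estimates of Refs.~\onlinecite{OS,NS} miss it by 0.07--0.11.

The five-loop results for $\nu$ are shown in Table~\ref{tnu}. The admissible
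stationary values and their averages are
\begin{equation}
\begin{array}{lll}
n=1: & 0.957\ (b\approx8),\ \ 0.988\ (b\approx12); & \nu=0.973(34),\\
n=0: & 0.760\ (b\approx11),\ \ 0.749\ (b\approx19),\ \ 0.756\ (b\approx33);\quad
& \nu=0.755(10),\\
n=-1:\ \ & 0.602\ (b\approx9),\ \ 0.592\ (b\approx14),\ \ 0.619\ (b\approx41);
& \nu=0.604(14).
\end{array}
\label{nures}
\end{equation}

For $n=1$ we can go three orders further. Let the interaction be normal ordered with
respect to a mass $\mu$, and put $y=\lambda/(24\mu^2)$. The mass gap $M$ is given by
Eq.~(3.11) of Ref.~\onlinecite{SSV}:
\begin{eqnarray}
\frac{M^2}{\mu^2}=F(y)&=&1-\frac32y^2+\left(\frac9\pi+\frac{63\zeta(3)}{2\pi^3}\right)y^3
-14.655869(22)y^4+65.97308(43)y^5\nonumber\\
&&-\,347.8881(28)y^6+2077.703(36)y^7-13771.04(54)y^8.
\label{gap}
\end{eqnarray}
The gap vanishes with the same exponent as $m$, so we may use it in place of $m$ in
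the definitions of $u$ and $\nu(u)$. Inverting $u=9y/(\pi F(y))$, we find for
$P=\mu^2/M^2$
\begin{eqnarray}
P&=&1+0.18277045u^2-0.17378770u^3+0.18418601u^4-0.24661376u^5\nonumber\\
&&+\,0.4220674u^6-0.8685349u^7+2.033024u^8.
\end{eqnarray}
Normal ordering means that $m_0^2=\mu^2+(\lambda/8\pi)\ln\mu^2+{\rm const}$. Hence
$dm_0^2/dM^2=(P+u/3)(1-uP'/P)$, and Eq.~(\ref{nudef}) takes the form
\begin{equation}
\frac{1}{2\nu(u)}=1-u\frac{d}{du}\ln\left[\left(P+\frac u3\right)
\left(1-\frac{uP'}{P}\right)\right].
\end{equation}
Its expansion gives
\begin{eqnarray}
2\nu-1&=&u/3-0.3655409u^2+0.6162618u^3-1.2977857u^4+3.159288u^5\nonumber\\
&&-\,8.565212u^6+25.32389u^7-80.4959u^8.
\label{n8}
\end{eqnarray}
The first five coefficients are close to those of Eq.~(\ref{n1}). This is expected,
since $M$ and $m$ nearly coincide, and it checks two derivations that start from
different data.

The sums for the series (\ref{n8}) are presented in Table~\ref{t8}. The eight-loop sum
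has a flat inflection near $b=23$ instead of an extremum, and its last increment is
smallest nearby, at $b\approx21$. Taking the value at the inflection, we obtain
\begin{equation}
\nu=1.003(13),\qquad \gamma=\nu(2-\eta)=1.754(26).
\end{equation}
For $17\le b\le27$ the eight-loop value stays between 0.995 and 1.020. The integration
errors in Eq.~(\ref{gap}) affect the result by about 0.001. The same coefficients gave
$\nu=0.96(6)$ in Ref.~\onlinecite{SSV}.

All estimates are collected in Table~\ref{main}. Their mean deviation from the exact
values is five times smaller than that of the pseudo-$\epsilon$ expansion or of the
five-loop RG series. It is less than half that of the six-loop $\epsilon$ expansion.
Without the eight-loop input it would be 0.018 instead of 0.011. The gain is not
uniform: the estimates of $\nu$ at $n=0,-1$ and of $\gamma$ at $n=-1$ are no better
than the best earlier ones, and for $\eta$ at $n=0$ the $\epsilon$ expansion is closer.

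\section{Which variable to expand in?}

The pseudo-$\epsilon$ expansion results from multiplying the linear term of
Eq.~(\ref{beta}) by $\tau$ and solving $\beta=0$ for $g$. The equation to be solved is
\begin{equation}
\tau=g-b_2g^2+b_3g^3-\ldots=1-\frac{d\ln g}{d\ln u}.
\label{tau}
\end{equation}
So $\tau$ is a running coupling, which goes from 0 to 1 as the critical point is
approached. The $\tau$ series and our sums describe the same function $\eta(u)$.

The difference between their results is not due to the additional loop. Inverting
Eq.~(\ref{tau}) and using Eq.~(\ref{etag}), we find that the $\tau^6$ coefficients of
$\eta$ are $0.0070$, $0.0038$ and $-0.0008$ for $n=1$, $0$ and $-1$. The direct sums
become $0.144$, $0.124$ and $0.079$, which are still far from the exact values.

For $n=1$ the reason can be read off from the scaling forms used in
Ref.~\onlinecite{CCCPV}. Let $t\propto m_0^2-m_{0c}^2$. Let $x=t+O(t^2)$ be the thermal
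scaling field, and $h=1+h_1t+\ldots$ the analytic factor in the magnetic one. Up to
logarithms in the remainders, the susceptibility, the second moment of the correlator
and the nonlinear susceptibility behave as
\begin{eqnarray}
\chi&\propto&h^2x^{-7/4}\left[1+p\,x^{7/4}+O(x^2)\right],\nonumber\\
\mu_2&\propto&h^2x^{-15/4}\left[1+O(x^2)\right],\qquad
\chi_4\propto h^4x^{-11/2}\left[1+O(x^2)\right].
\end{eqnarray}
We assume the generic case $h_1\ne0$, $p\ne0$, which holds for the lattice Ising model.

The factor $h$ cancels in $m^2=4\chi/\mu_2$ and in $g\propto\chi_4m^2/\chi^2$. Hence
$m\propto t$ and $g^*-g\propto m^{7/4}$ \cite{CCCPV}, and Eq.~(\ref{tau}) gives
$1-\tau\propto m^{7/4}$. However, $h$ does not cancel in $Z=\chi m^2\propto h^2m^{1/4}$.
Therefore
\begin{equation}
\eta(u)=\frac14+2h_1t+O(m^{7/4})=\frac14-A(1-\tau)^{4/7}+\ldots,\qquad A\ne0.
\label{branch}
\end{equation}
The Fisher exponent approaches its limit more slowly than the coupling does. As a
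function of $\tau$, or of $g$, it has infinite slope exactly at the point where it has
to be evaluated.

In the variable $w$ the same correction is regular. By Eq.~(\ref{borel}), a term
$z^{-\omega/2}$ in $B(z)$ produces a term proportional to
$u^{-\omega/2}\propto m^\omega$ in $f(u)$. By Eq.~(\ref{map}),
$z^{-\omega/2}\propto(1-w)^\omega w^{-\omega/2}$. A correction $m^\omega$ thus
corresponds to $(1-w)^\omega$ times a function regular at $w=1$. For the correction
in Eq.~(\ref{branch}) $\omega=1$, and there is no singularity.

The effect on a truncated series can be calculated exactly. If $(1-w)^\omega$ is
expanded up to $w^N$ and evaluated at $w=1$, the result is not zero but the
coefficient of $w^N$ in $(1-w)^{\omega-1}$:
\begin{equation}
R_N(\omega)=\prod_{j=1}^N\left(1-\frac{\omega}{j}\right)
\simeq\frac{N^{-\omega}}{\Gamma(1-\omega)}.
\end{equation}
The same formula applies to powers of $1-\tau$. Since $R_6(4/7)=0.17$, the six-loop
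$\tau$ series misses 17\% of the amplitude $A$. This part of the error falls only as
$N^{-4/7}$. In the sum (\ref{sum}) the corresponding factor is $R_6(1)=0$.

For other $n$ the correction exponents are not integers, but we do not need their
values. With $X=(\omega-7/2)^2$ one has $720R_6=(X-1/4)(X-9/4)(X-25/4)$. The extrema
of this cubic are at $X=1.15$ and $X=4.68$. Evaluating it there and at the ends of the
interval gives
\begin{equation}
|R_6(\omega)|<0.024\qquad{\rm for}\qquad 0.9\le\omega\le6 .
\end{equation}
This interval contains the exponent $\omega=1/\nu$ of the analytic correction and the
exponent $\omega=2-\eta$ of the background term for all three models. For the branch
point (\ref{branch}) to be suppressed as strongly, about 190 orders in $\tau$ would be
needed.

If this explanation is right, the pseudo-$\epsilon$ expansion itself should improve
once $g$ is replaced by a coupling that contains the slow correction. The function
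$\sqrt{\eta(u)}$ is such a coupling. (The use of an effective exponent as a coupling
comes from polymer theory \cite{CCJ,MN}.) By analogy with Eq.~(\ref{tau}), put
\begin{equation}
\sigma=1-\frac{d\ln\sqrt{\eta(u)}}{d\ln u}.
\end{equation}
If $\eta(u)=\eta-Cm^\omega+\ldots$, then $1-\sigma=(\omega C/4\eta)m^\omega+\ldots$ So
the leading correction is linear in $1-\sigma$ for any $\omega$. Eliminating $u$ from
Eqs.~(\ref{e1}), (\ref{e0}) and (\ref{em}), we find
\begin{eqnarray}
n=1:&\ &\sqrt\eta=0.178971\,(\sigma+0.98916\sigma^2+0.46625\sigma^3+0.33879\sigma^4),
\nonumber\\
n=0:&\ &\sqrt\eta=0.164395\,(\sigma+1.03363\sigma^2+0.48681\sigma^3+0.39686\sigma^4),\\
n=-1:&\ &\sqrt\eta=0.132851\,(\sigma+1.06096\sigma^2+0.45381\sigma^3+0.43564\sigma^4).
\nonumber
\end{eqnarray}
Direct summation at $\sigma=1$ gives $\eta=0.250$, $0.230$ and $0.154$, in agreement
with Eq.~(\ref{etares}). The last terms are still large, so this is only a rough
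check. It does, however, use no Borel transformation, no large-order information and
no free parameter.

Three reservations should be made. First, convergence of $S_N$ is not proved. The
factor $R_N$ describes the singularity at $w=1$ only, while those on the Borel cut are
merely damped by the choice of $b$.

Second, at five loops it matters which function is summed. For $n=1$ the series for
$1/\nu(u)$ gives $\nu\approx1.12$, with a last increment above 0.1. The conventional
function $\gamma(g(u))$ gives $\gamma\approx1.95$. We chose the functions $\eta(u)$ and
$\nu(u)$, and the rule for $b$, knowing the exact exponents, so Table~\ref{main} is not
a blind test. The evidence for the method is that one prescription works for three
values of $n$, over wide ranges of $b$, and for $\nu$ up to eight loops.

Third, the relation $1-w\propto m$ is special to two dimensions. In three dimensions
the same sums overestimate $\eta$, and we claim no advantage there.

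\section{Conclusion}

We have derived bare coupling expansions for the exponents of the two-dimensional
$n$-vector model: $\eta$ to six loops and $\nu$ to five loops for general $n$, and $\nu$
to eight loops for $n=1$. In the Ising case, standard scaling implies that $\eta$ has a
branch point at $\tau=1$. The correction responsible for it is regular in the conformal
variable of the Borel plane. Summation in this variable reduces the error in $\eta$
from 0.07--0.11 to less than 0.02 for $n=1$, $0$ and $-1$. For the Ising model it gives
$\eta=0.251(12)$, $\nu=1.003(13)$ and $\gamma=1.754(26)$. These results indicate that
the old discrepancy in the Fisher exponent comes from using the four-point coupling as
the expansion variable, and that it can be removed within perturbation theory.

\newpage

\begin{table}[t]
\caption{Coefficients of Eqs.~(\ref{beta})--(\ref{gammag}). The values of $b_k$ and
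$e_k$ follow from Ref.~\onlinecite{AKK}, and those of $r_2$, $r_3$, $r_4$ from
Ref.~\onlinecite{OS}. The coefficient $r_5$ is recovered from Eqs.~(3) and (4) of
Ref.~\onlinecite{NS}. It differs from the one first printed in Ref.~\onlinecite{OS}.}
\label{input}
\renewcommand{\tabcolsep}{0.4cm}
\begin{tabular}{|c|c|c|c|}\hline
 & $n=1$ & $n=0$ & $n=-1$\\ \hline
$b_2$ & 0.7161736 & 0.7449227 & 0.7620417\\ \hline
$b_3$ & 0.9307664 & 1.0241731 & 1.1085278\\ \hline
$b_4$ & 1.5823883 & 1.8532979 & 2.1489223\\ \hline
$b_5$ & 3.26018 & 4.08821 & 5.11221\\ \hline
$e_2$ & 0.3354251 & 0.3538315 & 0.3656912\\ \hline
$e_3$ & $-0.404399$ & $-0.454571$ & $-0.503381$\\ \hline
$e_4$ & 0.83120 & 0.99203 & 1.17358\\ \hline
$r_2$ & 0.1250233 & 0.1054884 & 0.0688904\\ \hline
$r_3$ & 0.1224551 & 0.0980262 & 0.0595709\\ \hline
$r_4$ & 0.1640047 & 0.1402802 & 0.0901906\\ \hline
$r_5$ & 0.288554 & 0.260411 & 0.178069\\ \hline
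\end{tabular}
\end{table}

\begin{table}[t]
\caption{Five- and six-loop sums (\ref{sum}) for the Fisher exponent.}
\label{teta}
\renewcommand{\tabcolsep}{0.3cm}
\begin{tabular}{|*{7}{c|}}\hline
 & \multicolumn{2}{c|}{$n=1$} & \multicolumn{2}{c|}{$n=0$}
 & \multicolumn{2}{c|}{$n=-1$}\\ \hline
$b$ & $N=5$ & $N=6$ & $N=5$ & $N=6$ & $N=5$ & $N=6$\\ \hline
5  & 0.265 & 0.111 & 0.257 & 0.179 & 0.149 & 0.150\\ \hline
6  & 0.285 & 0.188 & 0.233 & 0.218 & 0.139 & 0.150\\ \hline
7  & 0.265 & 0.234 & 0.216 & 0.226 & 0.134 & 0.145\\ \hline
8  & 0.247 & 0.250 & 0.206 & 0.223 & 0.132 & 0.141\\ \hline
9  & 0.236 & 0.251 & 0.201 & 0.218 & 0.130 & 0.138\\ \hline
10 & 0.230 & 0.247 & 0.198 & 0.212 & 0.128 & 0.136\\ \hline
11 & 0.226 & 0.242 & 0.194 & 0.208 & 0.125 & 0.134\\ \hline
13 & 0.221 & 0.234 & 0.187 & 0.202 & 0.117 & 0.130\\ \hline
exact & \multicolumn{2}{c|}{0.250} & \multicolumn{2}{c|}{0.208}
 & \multicolumn{2}{c|}{0.150}\\ \hline
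\end{tabular}
\end{table}

\begin{table}[t]
\caption{Four- and five-loop values of $\nu=(1+S_N)/2$ from the series (\ref{n1}),
(\ref{n0}) and (\ref{nm}).}
\label{tnu}
\renewcommand{\tabcolsep}{0.3cm}
\begin{tabular}{|*{7}{c|}}\hline
 & \multicolumn{2}{c|}{$n=1$} & \multicolumn{2}{c|}{$n=0$}
 & \multicolumn{2}{c|}{$n=-1$}\\ \hline
$b$ & $N=4$ & $N=5$ & $N=4$ & $N=5$ & $N=4$ & $N=5$\\ \hline
8  & 0.991 & 0.957 & 0.773 & 0.733 & 0.599 & 0.601\\ \hline
9  & 0.997 & 0.967 & 0.766 & 0.749 & 0.593 & 0.601\\ \hline
11 & 0.973 & 0.987 & 0.753 & 0.760 & 0.591 & 0.597\\ \hline
13 & 0.950 & 0.985 & 0.748 & 0.757 & 0.596 & 0.593\\ \hline
15 & 0.936 & 0.974 & 0.748 & 0.753 & 0.602 & 0.592\\ \hline
19 & 0.920 & 0.951 & 0.753 & 0.749 & 0.612 & 0.597\\ \hline
27 & 0.898 & 0.926 & 0.753 & 0.754 & 0.620 & 0.611\\ \hline
41 & 0.853 & 0.898 & 0.731 & 0.752 & 0.613 & 0.619\\ \hline
exact & \multicolumn{2}{c|}{1} & \multicolumn{2}{c|}{0.75}
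 & \multicolumn{2}{c|}{0.625}\\ \hline
\end{tabular}
\end{table}

\begin{table}[t]
\caption{Ising exponent $\nu=(1+S_N)/2$ from the series (\ref{n8}). The exact value
is 1.}
\label{t8}
\renewcommand{\tabcolsep}{0.4cm}
\begin{tabular}{|*{5}{c|}}\hline
$b$ & $N=5$ & $N=6$ & $N=7$ & $N=8$\\ \hline
11 & 0.990 & 1.002 & 1.038 & 1.112\\ \hline
13 & 0.989 & 0.997 & 1.016 & 1.065\\ \hline
15 & 0.978 & 0.996 & 1.006 & 1.037\\ \hline
17 & 0.965 & 0.991 & 1.002 & 1.020\\ \hline
19 & 0.954 & 0.983 & 0.999 & 1.011\\ \hline
21 & 0.945 & 0.975 & 0.995 & 1.006\\ \hline
23 & 0.938 & 0.966 & 0.989 & 1.003\\ \hline
25 & 0.932 & 0.959 & 0.983 & 0.999\\ \hline
27 & 0.927 & 0.952 & 0.977 & 0.995\\ \hline
\end{tabular}
\end{table}

\begin{table}[t]
\caption{Present estimates compared with the exact exponents, with direct (DS) and
Pad\'e summation of the pseudo-$\epsilon$ expansions \cite{NS}, with the five-loop RG
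series \cite{OS}, and with the six-loop $\epsilon$ expansion \cite{KP}. In the last
column $\gamma$ is computed as $\nu(2-\eta)$. The bottom row is the mean absolute
deviation of the nine entries from the exact values. For the Pad\'e column it uses the
DS values of $\eta$.}
\label{main}
\renewcommand{\tabcolsep}{0.2cm}
\begin{tabular}{|*{7}{c|}}\hline
 & exact & this work & $\tau$, DS & $\tau$, Pad\'e & 5-loop RG & $\epsilon^6$\\ \hline
\multicolumn{7}{|c|}{$n=1$}\\ \hline
$\gamma$ & 1.75 & 1.754(26) & 1.7145 & 1.775 & 1.790 & 1.678\\ \hline
$\nu$ & 1 & 1.003(13) & 0.9067 & 0.959 & 0.966 & 0.952(14)\\ \hline
$\eta$ & 0.25 & 0.251(12) & 0.1372 & -- & 0.146 & 0.237(27)\\ \hline
\multicolumn{7}{|c|}{$n=0$}\\ \hline
$\gamma$ & 1.34375 & 1.339(20) & 1.4115 & 1.435 & 1.449 & 1.333\\ \hline
$\nu$ & 0.75 & 0.755(10) & 0.7250 & 0.753 & 0.774 & 0.741(4)\\ \hline
$\eta$ & 0.20833 & 0.226(11) & 0.1204 & -- & 0.128 & 0.201(25)\\ \hline
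\multicolumn{7}{|c|}{$n=-1$}\\ \hline
$\gamma$ & 1.15625 & 1.117(26) & 1.1917 & 1.192 & 1.184 & 1.129\\ \hline
$\nu$ & 0.625 & 0.604(14) & 0.6021 & 0.606 & 0.617 & 0.6036(23)\\ \hline
$\eta$ & 0.15 & 0.151(7) & 0.0793 & -- & 0.082 & 0.130(17)\\ \hline
\multicolumn{2}{|c|}{mean deviation} & 0.011 & 0.061 & 0.054 & 0.055 & 0.025\\ \hline
\end{tabular}
\end{table}

\end{document}
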